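\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{headthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\VR}{\operatorname{VR}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hyp}{\mathfrak{H}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\title[Homology of Vietoris-Rips complexes of hypercubes via a collapse]
{Equivariant homology of Vietoris-Rips complexes of hypercube graphs via a collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The hyperoctahedral group acts on the homology of the Vietoris-Rips
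  complexes of the $n$-dimensional hypercube graph. Galetto, Monta\~no,
  and Wellner decomposed this homology into irreducible representations
  at scales $r\leqslant 3$ and $r=n-1$, with a computer-assisted
  argument at scale three. We give a short proof of their theorem that
  needs no computer and no earlier result about these complexes. The
  main step shows that, for $r\leqslant 3$, the complex collapses onto
  the union of its restrictions to the subcubes of dimension $r+1$.
\end{abstract}

\keywords{hypercube graph, Vietoris-Rips complex, simplicial collapse,
  hyperoctahedral group}
\subjclass[2020]{Primary: 05E45, 05E18. Secondary: 55N31, 55U10.}

\maketitle

\section{Introduction}

Given a finite metric space $(X,d)$ and a scale $r\geqslant 0$, the
subsets of $X$ of diameter at most $r$ form the \emph{Vietoris-Rips
  complex} $\VR(X;r)$, a basic object of topological data analysis. We
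are concerned with $X^{n,r}=\VR(X^n;r)$, where $X^n=\{0,1\}^n$ is the
vertex set of the hypercube graph and $d$ is the Hamming distance.
Adamaszek and Adams \cite{AA} found the homotopy type of $X^{n,2}$. At
scale three, Shukla \cite{Shu} showed that the reduced homology is
concentrated in degrees four and seven, and Feng \cite{Feng} identified
the complex as a wedge of spheres. Adams and Virk \cite{AV} bounded the
Betti numbers from below at all scales.

The \emph{hyperoctahedral group} $\Hyp_n=\mathbb{Z}_2^n\rtimes\Sym_n$
acts on $X^n$ by flipping and permuting coordinates. Adams and Virk
\cite[Question 8.7]{AV} asked for the resulting action on homology, and
Galetto, Monta\~no, and Wellner \cite{GMW} determined it for
$r\leqslant 3$ and $r=n-1$. Their method is a spectral sequence. At
scale three, its first page is computed by machine using cubes of
dimension up to nine, and the vanishing of the homology in high degrees
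is taken from \cite{Shu}. The purpose of this paper is to prove their
theorem by a short and direct argument.

All homology has coefficients in a field $\Bbbk$ of characteristic zero.
As in \cite{GMW}, we write $\{\lambda\}$ for the Specht module of a
partition $\lambda$, and $\{\lambda;\mu\}$ for the irreducible
representation of $\Hyp_n$ attached to a bipartition of $n$. Exponents
indicate repeated parts, and empty direct sums are zero. The three
standard facts of representation theory that we use are stated in
Appendix~\ref{app}.

\begin{headthm}[Theorems \ref{thm:01}, \ref{thm:sub}, and \ref{thm:23}]
  Let $n>r$. In each case below, the isomorphisms are isomorphisms of
  $\Hyp_n$-representations, and every homology group not listed is zero.
  \begin{enumerate}[label=(\arabic*)]
  \item Scale $r=0$.
    \[ H_0(X^{n,0})\cong\bigoplus_{i=0}^n\{n-i;i\}. \]
  \item Scale $r=1$.
    \[ H_0(X^{n,1})\cong\{n;0\},\qquad
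      H_1(X^{n,1})\cong\bigoplus_{i=2}^n\{n-i;(i-1,1)\}. \]
  \item Scale $r=2$.
    \begin{gather*}
      H_0(X^{n,2})\cong\{n;0\},\\
      H_3(X^{n,2})\cong
      \left(\bigoplus_{j=1}^{n-3}\{n-3-j;(j,1^3)\}\right)\oplus
      \left(\bigoplus_{j=0}^{1}\;\bigoplus_{i=0}^{n-3-j}
        \{(n-2-i-j,1^{2+j});i\}\right).
    \end{gather*}
  \item Scale $r=3$.
    \begin{gather*}
      H_0(X^{n,3})\cong\{n;0\},\qquad
      H_4(X^{n,3})\cong\bigoplus_{j=1}^{n-4}\{n-4-j;(j,1^4)\},\\
      H_7(X^{n,3})\cong\bigoplus_{i=0}^{n-4}\;
      \bigoplus_{j=0}^{\min\{4,n-4-i\}}\{(n-i-j,j);i\}.
    \end{gather*}
  \item Scale $r=n-1$, with $n\geqslant 4$.
    \[ H_0(X^{n,n-1})\cong H_{2^{n-1}-1}(X^{n,n-1})\cong\{n;0\}. \]
  \end{enumerate}
\end{headthm}

The proof rests on one observation. If a set of diameter
$\ell\leqslant 3$ fits in no subcube of dimension $\ell+1$, then it has
a center, at distance less than $\ell$ from all of its points. The
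center can be chosen so that adding or deleting it does not affect the
choice. This matches the simplices of $X^{n,r}$ that lie in no subcube
of dimension $r+1$ in pairs, and they can all be collapsed away. What
remains is a union of spheres, one for each such subcube. Filling in the
spheres gives the $(r+1)$-skeleton of the solid cube, up to homotopy, so
a single long exact sequence finishes the computation.

Several ingredients come from earlier work. The filtration by cubic
dimension and the role of the skeleta of the cube are from
\cite[Section 4]{GMW}, which builds on the cubic hulls of \cite{AV}. The
spheres in subcubes are the cross-polytopal generators of \cite{AV}. The
first step of Lemma~\ref{lem:center} appears in
\cite[Sections 5.4 and 6.3]{GMW}, where a cone point is used to kill the
simplices of least dimension. The existence of a center can also be read
off from Shukla's classification of facets \cite{Shu}, which we do not
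use. Cancelling simplices by means of a vertex that does not change the
diameter is a familiar device; see Zaremsky's link criterion \cite{Zar}
and Bauer's apparent pairs \cite{Bau}. Our contribution is a choice of
center that makes this device work for all simplices at once. We also
note that appending a parity bit identifies $X^{n,2}$ with the clique
complex of a half cube, whose homology Green \cite{Gr1,Gr2} described as
a representation of a Coxeter group of type D.

In Section~\ref{sec:01}, we compute the homology of the skeleta of the
cube, which covers scales zero and one. Section~\ref{sec:sub} treats the
scale $r=n-1$. The collapse is constructed in Section~\ref{sec:collapse}
and applied to scales two and three in Section~\ref{sec:23}.
Section~\ref{sec:open} explains what fails at scale four.

\section{Scales zero and one}
\label{sec:01}

Let $K_k$ denote the $k$-skeleton of the cube $[0,1]^n$. The hypercube
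graph has no triangles, so $X^{n,0}=K_0$ and $X^{n,1}=K_1$. We treat all
skeleta together, since $K_3$ and $K_4$ are needed later.

Write $t_i\in\Hyp_n$ for the flip of the $i$-th coordinate. For a
representation $V$ of $\Hyp_n$ and a subset $S\subseteq\{1,\dots,n\}$
with complement $S^c$, the \emph{weight space} $V_S$ consists of the
vectors negated by $t_i$ for $i\in S$ and fixed by $t_i$ for $i\in S^c$.
By \ref{A1}, decomposing $V$ amounts to decomposing each $V_S$ under the
product of symmetric groups $\Sym_{S^c}\times\Sym_S$.

\begin{proposition}\label{pro:skeleta}
  We have $H_0(K_0)\cong\bigoplus_{i=0}^n\{n-i;i\}$. For
  $1\leqslant k\leqslant n$, the homology of $K_k$ vanishes outside
  degrees $0$ and $k$, and
  \[
    H_0(K_k)\cong\{n;0\},\qquad
    H_k(K_k)\cong\bigoplus_{j=1}^{n-k}\{n-k-j;(j,1^k)\}.
  \]
\end{proposition}

\begin{proof}
  The cellular chain complex of $[0,1]$ has a basis consisting of
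  $a=[0]+[1]$, $b=[1]-[0]$, and the edge $e$, with $\partial e=b$. The
  flip fixes $a$ and negates $b$ and $e$. The cellular chain complex $C$
  of $[0,1]^n$ is the $n$-th tensor power of this complex. The group
  $\Sym_n$ permutes the factors, with the sign incurred by reordering
  the factors equal to $e$.

  The weight space $C_S$ has one basis element for each $T\subseteq S$,
  namely the tensor with $e$ in the positions of $T$, $b$ in those of
  $S\setminus T$, and $a$ elsewhere. Send it to the exterior product, in
  increasing order, of the basis vectors of $\Bbbk^S$ indexed by $T$.
  This identifies $C_S$ with $\bigwedge^\bullet\Bbbk^S$, where
  $\Sym_{S^c}$ acts trivially, $\Sym_S$ acts through $\Bbbk^S$, and
  $\partial$ is contraction with the sum of the coordinates. In degree
  zero, each $C_S$ is a trivial line, which gives $H_0(K_0)$.

  The complex $C_\varnothing$ is concentrated in degree zero and
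  contributes $\{n;0\}$ to $H_0(K_k)$. If $|S|=m\geqslant 1$, write
  $\Bbbk^S=U\oplus\langle w\rangle$, where $U$ is the kernel of the
  coordinate sum and $w$ has coordinate sum $1$. For
  $\alpha\in\bigwedge^\bullet U$ we have $\partial\alpha=0$ and
  $\partial(w\wedge\alpha)=\alpha$. Thus $C_S$ is exact, and the only
  homology of its truncation at degree $k$ is the space of cycles
  $\bigwedge^kU$. By \ref{A2}, this is $\{m-k,1^k\}$ if $m>k$, and zero
  otherwise. Now put $j=m-k$ and apply \ref{A1}.
\end{proof}

The cases $k=0$ and $k=1$ give the following.

\begin{theorem}\label{thm:01}
  Parts (1) and (2) of the Main Theorem hold. \qed
\end{theorem}

\section{Submaximal scale}
\label{sec:sub}

Let $\hat v$ be the antipode of $v\in X^n$. A subset of $X^n$ has
diameter at most $n-1$ exactly when it contains no pair $\{v,\hat v\}$.
Hence $X^{n,n-1}$ is the join of these $2^{n-1}$ pairs, a sphere of
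dimension $2^{n-1}-1$, as noted in \cite{AA}. The sign count below is
essentially that of \cite[Section 7]{GMW}, applied to the fundamental
cycle instead of a Koszul complex.

\begin{theorem}\label{thm:sub}
  Let $n\geqslant 3$. The flips $t_i$ act trivially on the line
  $H_{2^{n-1}-1}(X^{n,n-1})$. The group $\Sym_n$ acts by the sign
  character if $n=3$, and trivially if $n\geqslant 4$. In particular,
  part (5) of the Main Theorem holds.
\end{theorem}

\begin{proof}
  Writing oriented simplices as exterior products of vertices, the
  fundamental cycle is
  \[
    z=\bigwedge_{v\in X^n,\ v_n=0}\bigl([v]-[\hat v]\bigr),
  \]
  with the factors in any fixed order. Both $t_1$ and $(1\,2)$ commute
  with the antipodal map and preserve the last coordinate, so they
  permute the factors. They do so by $2^{n-2}$ and $2^{n-3}$ disjoint
  transpositions, respectively. Therefore $t_1z=z$ and
  $(1\,2)z=(-1)^{2^{n-3}}z$. Every flip is conjugate to $t_1$ and every
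  transposition to $(1\,2)$, so this determines the action. Finally,
  $H_0$ is the trivial representation because the sphere is connected.
\end{proof}

\section{Cubic dimension and a collapse}
\label{sec:collapse}

A \emph{$p$-subcube} of $X^n$ is the vertex set of a $p$-dimensional
face of $[0,1]^n$. Following \cite{GMW}, the \emph{cubic dimension} of
$\sigma\subseteq X^n$ is the dimension of the smallest subcube
containing $\sigma$, that is, the number of coordinates that are not
constant on $\sigma$. The simplices of $X^{n,r}$ of cubic dimension at
most $p$ form an $\Hyp_n$-stable subcomplex $X^{n,r}_p$.

\subsection{Finding a center}

Let $x,y\in X^n$ be at distance $\ell$, and let $G=G(x,y)$ be the
$\ell$-subcube in which they are opposite corners. The
\emph{projection} $\bar v\in G$ of a vertex $v\in X^n$ is obtained by
resetting the coordinates that are constant on $G$ to their values on
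$G$. For all $g\in G$, we have
\begin{equation}\label{eq:proj}
  d(v,g)=d(v,\bar v)+d(\bar v,g),\qquad d(x,g)+d(g,y)=\ell.
\end{equation}

\begin{lemma}\label{lem:center}
  Let $\sigma\subseteq X^n$ have diameter $\ell\leqslant 3$ and cubic
  dimension at least $\ell+2$. Let $x,y\in\sigma$ be at distance $\ell$,
  and put $G=G(x,y)$ and $\tau=\sigma\setminus G$. There is a vertex
  $c\in G$, depending only on $\{x,y\}$ and $\tau$, such that
  $d(c,v)<\ell$ for all $v\in\sigma$.
\end{lemma}

\begin{proof}
  For $v\in\tau$, equation \eqref{eq:proj} gives
  $\ell+2d(v,\bar v)=d(x,v)+d(v,y)\leqslant 2\ell$, so
  \begin{equation}\label{eq:one}
    1\leqslant d(v,\bar v)\leqslant \ell/2<2.
  \end{equation}
  Thus $v$ differs from $\bar v$ in a single coordinate, which we call
  the \emph{direction} of $v$. Moreover $\bar v\notin\{x,y\}$, since
  otherwise $v$ would be at distance $\ell+1$ from $y$ or $x$. The cubic
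  dimension of $\sigma$ is $\ell$ plus the number of directions that
  occur, so at least two directions occur. In particular, $\tau$ is
  nonempty, and $\ell\in\{2,3\}$ by \eqref{eq:one}.

  Call $v,w\in\tau$ \emph{close} if $d(\bar v,\bar w)\leqslant\ell-2$.
  Elements with different directions are close, because for them
  $d(\bar v,\bar w)=d(v,w)-2$. We claim that some $u\in\tau$ is close to
  every element of $\tau$.

  We may assume that some $v,w\in\tau$ are not close. They then have the
  same direction $i$. Take any $u\in\tau$ with direction other than $i$;
  it is close to both $v$ and $w$. This is impossible for $\ell=2$,
  where close elements have equal projections. So $\ell=3$, and
  $G\setminus\{x,y\}$ is a hexagon in which $\bar v$ and $\bar w$ are
  distinct, nonadjacent, and both adjacent to $\bar u$. Two distinct
  vertices of a hexagon have at most one common neighbor. Hence all
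  elements of $\tau$ with direction other than $i$ have the same
  projection, and $u$ is close to each of them. It is also close to
  those with direction $i$, which proves the claim.

  The condition on $u$ involves only $\{x,y\}$ and $\tau$, so we can
  choose $u$ as a function of these data. Put $c=\bar u$. By
  \eqref{eq:proj}, we have
  \[
    d(c,v)=
    \begin{cases}
      d(\bar u,\bar v)+1\leqslant\ell-1, & v\in\tau,\\
      d(u,v)-1\leqslant\ell-1, & v\in\sigma\cap G.
    \end{cases}
  \]
  This completes the proof.
\end{proof}

\subsection{The collapse}

Recall that if a nonempty simplex $\sigma$ is a proper face of exactly
one simplex, then removing the two of them is an \emph{elementary
  collapse}. The resulting subcomplex is a deformation retract.

\begin{proposition}\label{pro:collapse}
  For $r\leqslant 3$, the complex $X^{n,r}$ collapses onto
  $X^{n,r}_{r+1}$. Consequently, the inclusion induces an isomorphism
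  $H_\bullet(X^{n,r}_{r+1})\cong H_\bullet(X^{n,r})$ of
  $\Hyp_n$-representations.
\end{proposition}

\begin{proof}
  Let $\Sigma$ be the set of simplices of $X^{n,r}$ of cubic dimension
  at least $r+2$. Fix a total order on the pairs $\{x,y\}\subseteq X^n$
  in which pairs at greater distance come later. The \emph{type} of
  $\sigma\in\Sigma$ is $(\{x,y\},\tau)$, where $\{x,y\}$ is the last
  pair contained in $\sigma$ and $\tau=\sigma\setminus G(x,y)$. Order
  the types by their pair, then by $|\tau|$, breaking ties arbitrarily.
  If $\sigma\subseteq\rho$ both lie in $\Sigma$, then the type of
  $\sigma$ is at most that of $\rho$.

  The last pair in $\sigma$ realizes its diameter $\ell\leqslant r$, so
  Lemma~\ref{lem:center} provides a vertex $c$ that depends only on the
  type of $\sigma$. Note that $c\notin\{x,y\}$, as $c$ is at distance
  less than $\ell$ from both. Adding $c$ to $\sigma$, or deleting it,
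  only creates or destroys pairs at distance less than $\ell$, so it
  changes neither the diameter nor the last pair. Since $c\in G(x,y)$,
  it changes neither $\tau$ nor the cubic dimension. Hence the simplices
  of each type are partitioned into couples $(\sigma,\sigma\cup\{c\})$
  with $c\notin\sigma$.

  Remove the couples in decreasing order of type and, within each type,
  in decreasing order of $|\sigma|$. When we reach
  $(\sigma,\sigma\cup\{c\})$, let $\rho\supsetneq\sigma$ be a simplex
  that is still present. It lies in $\Sigma$, and its type is at least
  that of $\sigma$, so the two types are equal. The couple of $\rho$ is
  therefore $(\rho\setminus\{c\},\rho\cup\{c\})$, with
  $\rho\setminus\{c\}\supseteq\sigma$. As this couple has not been
  removed, $\rho\setminus\{c\}=\sigma$, that is, $\rho=\sigma\cup\{c\}$.
  Thus every removal is an elementary collapse, and at the end we are
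  left with $X^{n,r}_{r+1}$.

  The collapse need not be equivariant, but the inclusion is, and this
  gives the last assertion.
\end{proof}

\section{Scales two and three}
\label{sec:23}

In this section, we let $n>r\geqslant 2$ and put $k=r+1$ and $N=2^r$.
For each $k$-subcube $F$, the complex $\VR(F;r)\cong X^{k,k-1}$ is a
sphere of dimension $N-1$, and $X^{n,r}_k$ is the union of these
spheres. The group $\Hyp_n$ permutes them, so it acts on
\[
  M=\bigoplus_F H_{N-1}\bigl(\VR(F;r)\bigr).
\]

\subsection{Filling in the spheres}

\begin{proposition}\label{pro:fill}
  As representations of $\Hyp_n$, we have
  \[
    H_i(X^{n,r}_k)\cong
    \begin{cases}
      H_i(K_k)\oplus M, & i=N-1,\\
      H_i(K_k), & i\neq N-1.
    \end{cases}
  \]
\end{proposition}

\begin{proof}
  Put $Z=X^{n,r}_k$. Let $\Delta(F)$ be the full simplex on a
  $k$-subcube $F$, and let $W=\bigcup_F\Delta(F)\supseteq Z$. A point of
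  $W$ is a probability measure on $X^n$ supported on some $k$-subcube.
  Taking its mean defines an equivariant map $\varphi\colon W\to K_k$.
  Conversely, let $\psi(q)$ be the product measure on $\{0,1\}^n$ with
  mean $q\in K_k$. If $q$ lies in the face with vertex set $F$, then
  $\psi(q)$ is supported on $F$. So $\psi\colon K_k\to W$ is a
  continuous map with $\varphi\psi=\operatorname{id}$, and $\psi\varphi$
  maps each $\Delta(F)$ to itself. The straight-line homotopy shows that
  $\psi\varphi\simeq\operatorname{id}$. Hence
  $H_\bullet(W)\cong H_\bullet(K_k)$ as representations.

  A simplex of $W$ that is not in $Z$ contains two vertices at distance
  $k$, so it lies in exactly one $k$-subcube. The relative chain complex
  of $(W,Z)$ is therefore the direct sum of those of the pairs
  $(\Delta(F),\VR(F;r))$. Since $\Delta(F)$ is contractible, it follows
  that $H_N(W,Z)\cong M$ and that $H_i(W,Z)=0$ for $i\neq N$. Also
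  $H_N(W)=0$, because $\dim K_k=r+1<2^r$. The long exact sequence of the
  pair now gives $H_i(Z)\cong H_i(W)$ for $i\neq N-1$, together with an
  exact sequence of representations
  \[
    0\longrightarrow M\longrightarrow H_{N-1}(Z)\longrightarrow
    H_{N-1}(W)\longrightarrow 0.
  \]
  This sequence splits by Maschke's Theorem.
\end{proof}

\subsection{Decomposition into irreducibles}

It remains to decompose $M$. For a set $T$ of $k$ coordinates, let $z_T$
generate the summand of $M$ indexed by the subcube of vectors supported
on $T$. The translates of $z_T$ by the vectors supported on $T^c$, for
all $T$, form a basis of $M$. Passing to the basis of characters of
$\mathbb{Z}_2^{T^c}$, we get another basis
\[
  z_{T,S}=\prod_{a\in S}(1-t_a)\prod_{a\notin S\cup T}(1+t_a)\cdot z_T,
  \qquad |T|=k,\quad S\subseteq T^c.
\]
By Theorem~\ref{thm:sub}, the flips $t_a$ with $a\in T$ fix $z_T$, so
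$z_{T,S}$ lies in $M_S$. Thus $M_S$ has basis
$\{z_{T,S}\mid T\subseteq S^c\}$, and it is zero unless $i=|S|$ is at
most $n-k$. The group $\Sym_S$ fixes these basis vectors, while
$\Sym_{S^c}$ permutes the lines they span transitively. The stabilizer
of $\langle z_{T,S}\rangle$ in $\Sym_{S^c}$ is
$\Sym_T\times\Sym_{S^c\setminus T}$. Its second factor acts trivially.
By Theorem~\ref{thm:sub}, its first factor acts as $\{\nu\}$, where
$\nu=(1^3)$ for $r=2$ and $\nu=(k)$ for $r\geqslant 3$. Hence
\[
  M_S\cong\Ind_{\Sym_k\times\Sym_{n-k-i}}^{\Sym_{n-i}}
  \bigl(\{\nu\}\otimes\{n-k-i\}\bigr)\otimes\{i\}
\]
as a representation of $\Sym_{S^c}\times\Sym_S$. Applying \ref{A3} and
\ref{A1}, we obtain
\begin{equation}\label{eq:M}
  M\cong
  \begin{dcases}
    \bigoplus_{i=0}^{n-3}\{(n-2-i,1^2);i\}\oplus
    \bigoplus_{i=0}^{n-4}\{(n-3-i,1^3);i\}, & r=2,\\
    \bigoplus_{i=0}^{n-4}\;\bigoplus_{j=0}^{\min\{4,n-4-i\}}
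    \{(n-i-j,j);i\}, & r=3.
  \end{dcases}
\end{equation}

\begin{theorem}\label{thm:23}
  Parts (3) and (4) of the Main Theorem hold.
\end{theorem}

\begin{proof}
  By Propositions \ref{pro:collapse} and \ref{pro:fill}, the homology of
  $X^{n,2}$ is that of $K_3$ with $M$ added in degree $3$, and the
  homology of $X^{n,3}$ is that of $K_4$ with $M$ added in degree $7$.
  Proposition~\ref{pro:skeleta} and \eqref{eq:M} give the stated
  decompositions.
\end{proof}

\subsection{Dimension check}

We have $\dim H_k(K_k)=\sum_{m=k+1}^n\binom nm\binom{m-1}{k}$ and
$\dim M=2^{n-k}\binom nk$. For $n=5,6,7$, this gives
$\dim H_3(X^{n,2})=49,209,769$, as well as $\dim H_4(X^{n,3})=1,11,71$
and $\dim H_7(X^{n,3})=10,60,280$. These values agree with
\cite[Table 1]{AV}.

\section{An open problem}
\label{sec:open}

Proposition~\ref{pro:collapse} does not extend to scale four, where
\eqref{eq:one} no longer forces $d(v,\bar v)=1$. Indeed,
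Proposition~\ref{pro:fill} gives $H_7(X^{6,4}_5)=0$, whereas the
computation reported in \cite[Appendix C.3]{GMW} gives
$\dim H_7(X^{6,4})=239$. One may still hope for the following
strengthening of a problem from \cite[Section 8]{GMW}.

\begin{problem}
  For each $r$, is there an integer $s$ such that $X^{n,r}$ collapses
  onto $X^{n,r}_s$ for all $n$?
\end{problem}

\appendix

\section{Irreducible representations of hyperoctahedral groups}
\label{app}

The following classical facts hold over every field of characteristic
zero, because Specht modules are defined over $\mathbb{Q}$ and are
absolutely irreducible.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Let $|\lambda|+|\mu|=n$ and $|S|=|\mu|$. Extend the
  representation $\{\lambda\}\otimes\{\mu\}$ of $\Sym_{S^c}\times\Sym_S$
  to $\mathbb{Z}_2^n\rtimes(\Sym_{S^c}\times\Sym_S)$ by letting $t_i$
  act as $-1$ for $i\in S$ and as $1$ for $i\in S^c$. By definition,
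  $\{\lambda;\mu\}$ is the representation of $\Hyp_n$ induced from it.
  These are the distinct irreducible representations of $\Hyp_n$
  \cite[Section 8.2]{Ser}. By Frobenius reciprocity, the multiplicity of
  $\{\lambda;\mu\}$ in a representation $V$ equals the multiplicity of
  $\{\lambda\}\otimes\{\mu\}$ in $V_S$.
\item\label{A2} If $U\subseteq\Bbbk^m$ is the subspace of vectors with
  coordinate sum zero, then $\bigwedge^kU\cong\{m-k,1^k\}$ as a
  representation of $\Sym_m$, for $0\leqslant k<m$
  \cite[Exercise 4.6]{FH}.
\item\label{A3} (Pieri's rule, \cite[Section 4.3]{FH}.) If $\nu$ is a
  partition of $k$, then
  $\Ind_{\Sym_k\times\Sym_m}^{\Sym_{k+m}}(\{\nu\}\otimes\{m\})$ is the
  direct sum of the $\{\lambda\}$ such that $\lambda$ is obtained from
  $\nu$ by adding $m$ boxes, no two in the same column. For $\nu=(1^3)$,
  these partitions are $(m+1,1^2)$ and, if $m\geqslant 1$, also
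  $(m,1^3)$. For $\nu=(4)$, they are $(m+4-j,j)$ with
  $0\leqslant j\leqslant\min\{4,m\}$.
\end{enumerate}

\end{document}
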